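\documentclass[twoside, a4paper, 12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathrm{J}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\sect}[1]{\par\bigskip\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\sub}[1]{\par\medskip\underline{#1}\par\nopagebreak\medskip}
\newcommand{\stm}[1]{\par\medskip\textbf{#1}}
\newcommand{\pf}{\par\noindent\textbf{Proof.} }
\newcommand{\done}{$\Box$\par\medskip}

\title{On the geometric degree of a Jacobian pair.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The geometric degree $N$ of a counterexample to the two-dimensional Jacobian
conjecture is estimated from both sides. We sharpen the upper estimate of
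Makar-Limanov and show that $N\ge 8$. If the monodromy group is primitive, we
also prove a converse estimate: the degrees of the normalized pair are less
than $6N^{9/2}$.
\end{abstract}

\sect{Introduction.}

Suppose that $f,g\in\C[x,y]$ have Jacobian $\J(f,g)=1$ and that
$\C[f,g]\ne\C[x,y]$. The Jacobian conjecture [K] says that there is no such
pair. In two variables it is open, although it is now known to fail in three
(see [G]). Automorphisms of the source and of the target bring the pair to the
following \textit{standard form} (see the introduction of [ML2]; the strictness
of the last inequality is due to Cassou-Nogu\`es, see [CN], [ML1]).
\begin{itemize}
\item The Newton polygons of $f$ and $g$, with the origin included, are
$a_0\Pi$ and $b_0\Pi$, where $\Pi$ is a lattice polygon and $2\le a_0<b_0$ are
coprime.
\item $\Pi$ has a vertex $(a,b)$ with $0<a<b$, and all its other points $(i,j)$
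satisfy $i\le a$ and $j-i<b-a$.
\end{itemize}
Put $(m,n)=a_0(a,b)$ and let $N=[\C(x,y):\C(f,g)]$ be the geometric degree.

Upper estimates for $N$ were given by Zhang [Zh] and Xu [X]. From his
description of the Newton polytope of the dependence between $x,f,g$,
Makar-Limanov [ML2] derived
$$N<(n-m)\frac{nb_0}{n(a_0+b_0)-a_0}.$$
The best lower estimate known to us is $N\ge6$ (see [Or], [DO], [D], [S], [Zo]).
We improve both.

\stm{Theorem on geometric degree.} For a pair in standard form
$$8\ \le\ N\ \le\ \frac{(n-m-2a_0)\,b_0+a_0}{a_0+b_0}.$$
In particular, a polynomial mapping of $\C^2$ with non-zero constant Jacobian
and geometric degree at most $7$ is an automorphism.
\medskip

The right side is smaller than the bound of [ML2] by more than $a_0$. The
inequality $n-m>6$ of [ML2] becomes $n-m>12$.

These upper estimates bound $N$ by the size of the polygon. We also bound the
polygon by $N$; we know of no earlier estimate in this direction. Let
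$\Gamma\subset S_N$ be the Galois group of the normal closure of
$\C(x,y)/\C(f,g)$. It is primitive exactly when this extension has no proper
intermediate fields, for instance when $N$ is prime.

\stm{Theorem on primitive pairs.} If a pair is in standard form and $\Gamma$ is
primitive, then $\deg f<\deg g<6N^{9/2}$.
\medskip

We work with Moh's tree of major and minor discs [M]. The first three sections
below put its arithmetic in the form we need. Much of this material is known in
other forms (see [A], [M], [H], [GGV1], [X], and for the geometric version [DO],
[Zo], [B]), but we give proofs. The new step is to apply the Hodge index theorem
to a local symmetry of the mapping along a ramification curve. Its models are
the arguments of Nori [No] and Kulikov [Ku] on coverings of surfaces. The earlier
results for $N\le5$ are not used, and neither is any computer calculation.

\sect{The tree of discs.}

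A \textit{disc} is a pair $\si=(\psi,\delta)$, where $\delta\in\R$ and $\psi$ is
a finite linear combination of powers of $x$ with rational exponents greater
than $\delta$. Let $L$ be the least common denominator of these exponents, and
$Y=y-\psi$. The weights $v(x)=1$, $v(Y)=\delta$ define a degree function
$v=v_\si$ on $\C(x^{1/L},y)$. The leading form of $A$ is denoted by $\ov A$. Put
$$u=1+\delta,\qquad h=v(f)/a_0,\qquad \tau=u/h\quad(\mbox{if }h>0).$$

The disc has $L$ conjugates, and these are exactly the discs which induce the
same degree function on $\C(x,y)$. So $\C(x,y)$ and $\C(x^{1/L},y)$ have the same
completion $K_\si$. If $\delta$ is rational, let $\ell$ be the denominator of
$Lu$, and put $z=Yx^{-\delta}$, $w=z^\ell$. The forms of weight zero then make up
the residue field $\C(w)$.

Recall that $v(\J(A,B))\le v(A)+v(B)-u$, with equality if and only if
$\J(\ov A,\ov B)\ne0$. If $\J(\ov A,\ov B)=0$ and $v(A)\ne0$, then $\ov B$ is
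proportional to a rational power of $\ov A$.

Add a general constant to $f$ and expand the roots $y(x)$ of $f$ by decreasing
powers of $x$. The truncations of a root form a path of discs which goes down,
as $\delta$ decreases, from $\si_*=(0,1)$. Stop the path when for the first time
$\tau=a_0+b_0$ (a \textit{final} disc) or $h=0$ (a \textit{dicritical} disc).
The union of these paths is the \textit{first tree}. Interchanging $x$ and $y$
we get the \textit{second tree}. Both start at the total degree.

A non-terminal disc at which $\ov f$ is not a monomial is a \textit{vertex}. The
vertices cut a tree into segments. Inside a segment $\ov f$ is proportional to a
fixed monomial $(x^{k-c}Y^k)^{a_0}$ with $k>0$, so
$$h=ku-c.$$
As we go down, $k$ does not increase. The segment is \textit{major} if $c>0$ and
\textit{minor} if $c<0$. As we go down, $\tau$ increases on a major segment and
decreases on a minor one. A disc is called major if the segment just above it is
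major.

The formula $c=ku-h$ shows that all segments below a minor one are minor. The
top segment of the first tree has $c=b-a>0$. The top segment of the second tree
has $c=a-b<0$, so the whole second tree is minor. A major segment cannot reach
$h=0$, and a minor one cannot reach $\tau=a_0+b_0$.

\stm{Lemma on expansion.} If $h(\si)>0$, then in $K_\si$
\begin{equation}\label{exp}
fg=\sum_{t\in T(\si)}c_tf^{t/a_0}+\theta,\qquad c_t\in\C^*,\quad v(\theta)\le u,
\end{equation}
for a unique finite set $T(\si)$ of rational numbers greater than $\tau(\si)$.
If $\si,\si'$ lie on one closed segment and $\tau(\si)\le\tau(\si')$, then
$T(\si')=\{t\in T(\si):t>\tau(\si')\}$.
\pf Begin with $\theta=fg$, so that $\J(f,\theta)=f$. If $v(\theta)>u$, then
$\ov\theta$ is proportional to a power of $\ov f$. The same power of $f$ exists
in $K_\si$ by the binomial formula, and we subtract its multiple from $\theta$.
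The exponents decrease and have bounded denominators, so the process stops.
Different powers of $f$ have different weights. This gives uniqueness, also in
any valued extension of $K_\si$.

For the second claim use the variables $x,Y$ of the segment, and let $V$ be the
leading monomial of $f$ inside it. Order the monomials with rational exponents
by $v_\si$, breaking ties by an irrational interior weight, and embed $K_\si$
into the field of series for this order. Up to constant factors the powers of
$f$ become the binomial series at $V$. These are the same for all discs of the
closed segment, so $\theta$ makes sense at each of them.

Let $\si''$ be an irrational disc between $\si$ and $\si'$. If
$v_{\si''}(\theta)>u(\si'')$, then the leading monomial of $\theta$ is
proportional to $V^{t/a_0}$ with $t>\tau(\si'')\ge\tau(\si)$. Its weight at $\si$
is $th(\si)>u(\si)$, which is impossible. So
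$v_{\si''}(\theta)\le u(\si'')$, and by continuity this also holds at $\si'$.
Now use uniqueness at $\si'$. \done

Put $T_*=T(\si_*)$. Its largest element is $a_0+b_0$, and by the lemma the same
is true of $T(\si)$ for every non-terminal disc. Hence $v(g)=b_0h$ on both
trees, and $\ov g$ is proportional to $\ov f^{\,b_0/a_0}$ at non-terminal discs.

Let $D=D(\si)$ be the least common denominator of $T(\si)$, and $D_*=D(\si_*)$.
Since $a_0+b_0$ is prime to $a_0$, we have $f^{1/(a_0D)}\in K_\si$. So
\begin{equation}\label{power}
\ov f\ \mbox{ is an $a_0D$-th power in }\ \C[x^{\pm1/L},Y].
\end{equation}
Therefore inside a segment the \textit{type}
$$(\nu,\ka)=(Lc/D,\ k/D)$$
is a pair of integers. At the top of the first tree it is
\begin{equation}\label{top}
(\nu_*,\ka_*)=\Big(\frac{b-a}{D_*},\frac b{D_*}\Big),\qquad \ka_*>\nu_*\ge1 .
\end{equation}
Along a minor path the set $T$ can only grow. In particular $D_*$ divides $D$
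throughout the second tree.

At a non-terminal rational disc write $\ov f=(x^hp(z))^{a_0}$ and
$\ov\theta=x^uq(z)$, where $p$ is a polynomial and $q$ is a rational function.
The branches going down correspond to the roots of $p$. The relation
$\J(f,\theta)=f$ gives
\begin{equation}\label{ode}
q'-\tau\,q\,p'/p\in\C^* .
\end{equation}
If $p$ and $q$ have orders $k_1$ and $j$ at $z_1$, then the coefficient of
$(z-z_1)^{j-1}$ on the left is a non-zero multiple of $j-\tau k_1$. Hence
\begin{equation}\label{local}
\mbox{either }\ j=\tau k_1\le0,\qquad\mbox{or }\ j=1\ne\tau k_1 .
\end{equation}

\sect{Levels.}

At a non-final major disc $T(\si)=\{t\in T_*:t>\tau\}$. Call $\tau<a_0+b_0$ a
\textit{level} if $\tau\in T_*$ and $\tau D\notin\Z$, and then write
$\tau D=\mu/\la$ in lowest terms. Just above the level the denominator is
$\la D$. Every major path from $\si_*$ to a final disc crosses the same levels,
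with the same $\mu$ and $\la\ge2$. The product of all the $\la$ is $D_*$.

\stm{Lemma on levels.} Let $\si$ be a non-final rational major disc and
$(\nu,\ka)$ the type just above it. If $\tau$ is not a level, then $p$ has only
one root, and neither $L$ nor the type changes at $\si$.

If $\tau$ is a level, then up to constant factors (and a shift of $z$ if
$\ell=1$)
$$q=z\prod_{i=1}^r(w-w_i),\qquad p^{1/D}=z^{\ka_0}\prod_{i=1}^r(w-w_i)^{\ka_i},$$
where $r\ge1$, the $w_i$ are distinct and non-zero, $\ka_i\ge0$, and
\begin{equation}\label{rel}
\mu\ka=r\ell+1,\qquad \la\ka=\ka_0+\ell\sum_{i\ge1}\ka_i,\qquad
\nu=\ep r,\quad\ep\in\Z .
\end{equation}
The numbers $d_0=(\mu\ka_0-\la)/\ell$ and $d_i=\mu\ka_i-\la$ $(i\ge1)$ are
non-zero integers with sum zero. If $d$ is the sum of the positive ones, then
\begin{equation}\label{ident}
d\ge r,\qquad d_0\ka=r\ka_0-\sum_{i\ge1}\ka_i .
\end{equation}
Each $i$ with $\ka_i>0$ gives one conjugacy class of branches. Its type,
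computed with $D=D(\si)$, is $(\ep d_i,\ka_i)$.
\pf Since $\tau>0$, (\ref{local}) shows that a rational solution of (\ref{ode})
is a polynomial with simple roots which vanishes at all roots of $p$. By the
previous proof, the remainder of a disc just above $\si$ has weight at most $u$
both there and at $\si$. So its monomials of $v_\si$-weight $u$ have degree at
most one in $Y$. This means that
$$q=c_\tau p^\tau+O(z)\quad\mbox{as }z\to\infty,$$
where $c_\tau=0$ if $\tau\notin T_*$.

If $\tau$ is not a level, then by (\ref{power}) $q-c_\tau p^\tau$ is a linear
polynomial which solves (\ref{ode}). So $p$ has one root. If this root is not
zero, then $\ell=1$.

On a level $\deg q=\tau\deg p=\mu\ka$, which exceeds $1$ because $\si$ is major.
The form $q/z=\ov\theta/(xY)$ has weight zero, so it is a function of $w$. This
and (\ref{power}) give the factorizations and the first two relations of
(\ref{rel}). From $c=ku-h$ we get $Lu=\nu\mu/(r\ell)$. This number has
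denominator $\ell$, and $r$ is prime to $\mu$. So $\nu=\ep r$ and
$Lu=\ep\mu/\ell$.

On the $i$-th class of branches $c=Du(\ka_i-\la/\mu)$, and $L$ is multiplied by
$\ell$ if $i\ge1$. This gives the types. The equality $\sum d_i=0$ and the
equality in (\ref{ident}) follow from (\ref{rel}), and $d_i\ne0$ follows from
(\ref{local}). Finally, the function
$$\Phi=p^{\mu/D}q^{-\la}=\mbox{const}\cdot w^{d_0}\prod_{i\ge1}(w-w_i)^{d_i}$$
has degree $d$ in $w$ and equals $c_\tau^{-\la}+O(w^{-r})$ at infinity. Hence
$d\ge r$. \done

Thus every major segment has a major continuation down to a final disc. Also,
the sum of $\nu$ over the major classes does not decrease as we go down.

\sect{Final discs.}

The formula for $N$ in the next lemma is due to Xu (see [X], [GGHV]).

\stm{Lemma on final discs.} We have $N=a_0b_0\sum kh$, where the sum is over all
final discs. For each final disc one can name $a_0,b_0$ as $A,B$ in some order so
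that $\ell\mid B$, $\ell\mid Ak-1$, and $Lh=\ep/\ell$ with a positive integer
$\ep$. The contribution of its conjugacy class to $N$, and the type just above
it, are
\begin{equation}\label{final}
N_\si=\ep Ak\,\frac B\ell\ \ge\ b_0,\qquad
\nu=\ep\,\frac{(A+B)k-1}{\ell},\qquad \ka=k .
\end{equation}
\pf At a final disc $v(f)+v(g)=u$, so $\J(\ov f,\ov g)=1$. Write
$\ov f=x^{a_0h}p_1(z)$ and $\ov g=x^{b_0h}p_2(z)$. The polynomials $p_1,p_2$ have
degrees $a_0k,b_0k$ and satisfy $h(a_0p_1p_2'-b_0p_1'p_2)=1$. So they are coprime
and have simple roots. Thus $a_0k$ roots of $f$ pass through the disc, and $g$
has degree $b_0h$ in $x$ on each of them. On a root which passes through a
dicritical disc of either tree, $g$ is bounded. Since $N$ is the number of poles
of $g$ on the curve $f=0$, the formula for $N$ follows.

Just above the disc $D=1$ and $\nu=Lh((a_0+b_0)k-1)$. So the denominator of $Lh$
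is prime to $a_0+b_0$ and to $k$. It therefore equals $\ell$, the denominator of
$Lu=(a_0+b_0)Lh$. One of $p_1,p_2$ does not vanish at zero and hence is a
polynomial in $w$. Call its degree $Bk$. Then $\ell\mid B$, and so
$\ell\mid Ak-1$. Clearly $N_\si\ge A$, and $N_\si>B$ because $Ak>\ell$. \done

In particular $Lh\ge1/b_0$ and $Lu>1$ at a final disc.

\sect{An estimate of $N$ from above.}

For a major disc let $S$ be the sum of $ku$ over the final discs below it, and
let $h^*$ be the largest $h$ among them. Take $c$ from the segment just above
the disc. Since $(a_0+b_0)N=a_0b_0S(\si_*)$, the upper estimate of the theorem is
equivalent to
\begin{equation}\label{goal}
S(\si_*)-(b-a)\le-2+1/b_0 .
\end{equation}

At a final disc $S-c=h$. Suppose that $R$ major branches leave a disc, conjugate
branches being counted separately. Their values $c_j$ add up to at most
$ku-Rh=c-(R-1)h$, so
$$S-c\le\sum_{j=1}^R(S_j-c_j)-(R-1)h .$$
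By induction $S-c\le h^*$. Since $h^*<h$, it follows that $S-c\le S_j-c_j$ for
each $j$. Therefore at any non-final major disc
\begin{equation}\label{loss}
S(\si_*)-(b-a)\le Rh^*-(R-1)h,\qquad h^*<\frac u{a_0+b_0}.
\end{equation}

We now choose the disc. Let $\psi_0\in\C$ be a root of $p$ which gives a major
branch at the disc $(0,0)$, and follow the discs $(\psi_0,\delta)$ with
$\delta<0$. None of them is final, because $Lu<1$. None is dicritical, because
$f(x,\psi_0)$ and $g(x,\psi_0)$ are not both constant. So this path leaves the
tree at a disc with $p(0)\ne0$. There $h/D$ is a positive integer by
(\ref{power}).

Let $\si$ be the last major disc of the path. Below $\si$ the value of $h$
decreases and $D$ does not, so $h\ge D\ge1$ at $\si$. Since $0<u<1$, we have
$\ell\ge2$. The major branches at $\si$ come from non-zero roots, so
$\ell\mid R$. If $D=1$, there are no levels below $\si$. In that case the final
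discs below $\si$ have $L=\ell$, and $\ell h^*$ is a positive multiple of $1/a_0$
or of $1/b_0$.

If $R\ge4$, then $Rh^*-(R-1)h<R/5-(R-1)<-2$.

If $R=3$, then $\ell=3$, $u\le2/3$, $3h\in\Z$, and $3h^*<2/(a_0+b_0)$. For
$h\ge4/3$ we get $3h^*-2h<-2$. For $h=1$ we have $D=1$. Since $2/(a_0+b_0)$ is
less than both $1/a_0$ and $2/b_0$, it follows that $3h^*=1/b_0$. So
$3h^*-2h=-2+1/b_0$.

If $R=2$, then $\ell=2$, $u=1/2$, and $2h^*<1/b_0$. So $D\ne1$, whence $h\ge2$
and $2h^*-h<-2+1/b_0$.

In all cases (\ref{loss}) gives (\ref{goal}), and the upper estimate is proved.

\sect{A symmetry along a ramification curve.}

\sub{The normalization.}

Let $X$ be the normalization of the target plane in $\C(x,y)$. The source $\C^2$
is an open subset of $X$, and its complement is a union of curves. For such a
curve $E$ let $e_E$ be the ramification index. For $P\in E$ let $e_P\ge e_E$ be
the local degree of $(f,g)$ at $P$.

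One of the variables, say $x$, has a pole along $E$. So $E$ is the center of the
valuation defined by a rational disc. The substitution $x=\xi^{-L\ell}$,
$y=\psi+zx^\delta$ turns $f,g$ into polynomials in $\xi,z$ whose Jacobian is
proportional to $\xi^{-L\ell u-1}$. Hence
\begin{equation}\label{e}
e_E=L\ell\,|u| .
\end{equation}
The substitution is invariant under a cyclic group of order $\ell$, and it lifts
to a morphism from the quotient of the $(\xi,z)$-plane to $X$. This morphism has
finite fibers. The preimage of $X\setminus\C^2$ is the curve $\xi=0$, which is
mapped to $E$ birationally and without ramification. So the local degree at each
point of this curve is one. Since $X$ is normal, the morphism is a local
isomorphism there.

Thus the curves $E$ are disjoint copies of $\C$ with coordinate $w$. The local
degrees over any point of the target add up to $N$. Comparing Euler
characteristics we obtain Orevkov's formula [Or]
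\begin{equation}\label{euler}
N-1=\sum_E\Big(e_E+\sum_{P\in E}(e_P-e_E)\Big).
\end{equation}

Each conjugacy class of dicritical discs, in either tree, gives its own curve
$E$. Below a minor segment we have $h\ge ku-c$ by convexity, so $u\le c/k<0$ when
$h=0$. By (\ref{e}),
\begin{equation}\label{cost}
\mbox{a minor class of type $(\nu,\ka)$ gives a curve with }e_E\ge|\nu|/\ka .
\end{equation}

\sub{The choice of a curve.}

Go down the second tree, taking a non-zero root of $p$ at every vertex. The
polygon $\Pi$ contains $(0,1)$, because $f(0,y)$ and $g(0,y)$ are not both
constant. So the edge of $\Pi$ to the left of $(a,b)$ gives a vertex of the tree,
and $u<0$ there by the standard form. Strictly below this vertex $L|u|>1$.

From now on $E$ is the curve given by the end of this path, $e=e_E$, and $C$ is
the sum of the ramification indices of all the other curves. By (\ref{e}) and
(\ref{euler}),
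$$e\ge2,\qquad C\le N-3 .$$
On the last segment $D_*$ divides $k$ and $Lc$, and at its end $Lu=Lc/k$. So
$\ell$ divides $k/D_*$. The degree of $f$ on $E$ is therefore $a_0k_E$, where
$k_E=k/\ell\ge D_*$.

\stm{Lemma on symmetry.} There is a smooth surface $W$, obtained from $\PP^2$ by
blow-ups, with the following properties. The curve $E$ corresponds to a smooth
exceptional curve $\ov E\subset W$ with
$$\ov E^{\,2}=-s,\qquad 1\le s\le2N-3-2C .$$
An analytic neighborhood of $\ov E$ has an automorphism $\iota\ne\mathrm{id}$
which fixes $\ov E$ pointwise and preserves $f$ and $g$.
\pf Blow up the center of the valuation of $E$ until it becomes a curve $\ov E$.
Then $\ov E^{\,2}=-1$. One of the curves created on the way corresponds to the
last vertex of our path; let $\delta'$ be the value of $\delta$ there. Since we
took a non-zero root, the next center is a point with local coordinates
$y^{-1/L}$ and $(x-\psi)y^{-\delta'}$, where $L,\psi$ belong to the last segment.
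The remaining blow-ups are toric in these coordinates.

So $\ov E$ meets the rest of the boundary at $w=\infty$ and, if $\ell>1$, at
$w=0$. The neighbor at $w=\infty$ is a disc of the last closed segment. Hence at
this point $f$ is a unit times a negative power of the equation of the neighbor.
The neighbor at $w=0$ is a disc below the dicritical one. Hence $f,g$ are
holomorphic at all points of $\ov E$ with $w\ne\infty$.

At a point $P\in\ov E$ take coordinates $\zeta,\xi$ such that $\ov E=\{\xi=0\}$
and the other boundary component, if there is one, is $\{\zeta=0\}$. Then
$df\wedge dg$ is a unit times $\zeta^j\xi^{e-1}d\zeta\wedge d\xi$ for some
$j\in\Z$.

For $P\ne\infty$ let $k_P$ be the smaller of the orders of $f-f(P)$ and $g-g(P)$
on $\ov E$. Call $P$ \textit{special} if $k_P\ge2$, or if $\ell>1$ and $w(P)=0$.
At each special point blow up $k_P$ times along $\ov E$, that is, replace $\xi$
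by $\zeta^{k_P}\xi$. This gives $W$, with $s=1+\sum k_P$, the sum being over the
special points.

Now at every point of $\ov E$ we can choose $\zeta$ so that one of $f-f(P)$,
$g-g(P)$, $1/f$ is a positive power of $\zeta$. The $\xi$-derivative of the other
member of the pair is then a unit times $\zeta^{j'}\xi^{e-1}$. After multiplying
$\xi$ by a unit, this member becomes $\varphi(\zeta)+\zeta^{j'}\xi^e$. Put
$\iota(\zeta,\xi)=(\zeta,\omega\xi)$, where $\omega$ is a fixed primitive root of
unity of order $e$. At a general point of $\ov E$ this is the only germ which
preserves $f,g$, fixes $\ov E$, and multiplies normal vectors by $\omega$. So the
local definitions agree.

It remains to estimate $s$. A normal surface is Cohen--Macaulay, so $e_P$ is the
dimension of the algebra $\mathcal O_{X,P}/(f-f(P),g-g(P))$. Restriction to $E$
gives a quotient of dimension $k_P$. Thus $k_P\le e_P\le e+2(e_P-e)$. We use this
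at $w=0$ when $\ell>1$.

At any other special point $X$ is smooth and the Jacobian is a unit times
$\xi^{e-1}$. The Jacobian is not zero in the local algebra, since its local
residue is $e_P$ (see [GH], Chapter 5). So $\xi,\dots,\xi^{e-1}$ are linearly
independent in the kernel of the restriction, and $e_P\ge k_P+e-1$. As $k_P\ge2$,
this gives $k_P\le2(e_P-e)$. By (\ref{euler}),
$s\le1+e+2(N-1-e-C)\le2N-3-2C$. \done

\sect{An estimate of $D_*$.}

Put $\beta=a_0b_0-a_0-b_0$. The next lemma is a variant of the degree estimate of
Shestakov and Umirbaev [SU].

\stm{Lemma on curves.} There is a number $\alpha>\beta$ with the following
property. Let $f_0,g_0\in\C[w]$, $\deg f_0=a_0k>0$, and
$Q(F,G)=\mathrm{Res}_w(f_0-F,g_0-G)$. Then
$$\deg Q(f,g)\ge\alpha k(a+b).$$
Equality holds if $f_0,g_0$ are the restrictions of $f,g$ to a general line, in
which case $k=a+b$.
\pf Up to a constant $Q=\prod_{j=1}^{a_0k}(G-G_j(F))$, where the $G_j$ are the
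conjugates of one series by decreasing powers of $F$, each repeated equally
often.

Restrict (\ref{exp}) for $\si_*$ to a line $\Lambda$ which is general with
respect to $Q$. We get $g=G_\Lambda(f)$. The series $G_\Lambda$ begins with the
terms $c_tF^{t/a_0-1}$, $t\in T_*$, which do not depend on $\Lambda$. The next
exponent is $t_0=\tau(\si_*)/a_0-1>-1$. Its coefficient varies with the slope of
$\Lambda$, because $\J(\ov f,\ov\theta)\ne0$. So $\deg_F(G_\Lambda-G_j)\ge t_0$
for all $j$.

For $t\ge t_0$ let $M(t)$ be the number of conjugates of the part of $G_\Lambda$
with exponents greater than $t$. The proportion of those $j$ for which
$\deg_F(G_\Lambda-G_j)\le t$ is $0$ or $1/M(t)$. It is never $0$ if $Q$ comes
from another general line. Hence the mean of $\deg_F(G_\Lambda-G_j)$ is at least
$$\frac\alpha{a_0^2}:=t_0+\int_{t_0}^\infty\Big(1-\frac1{M(t)}\Big)dt,$$
with equality for a line. Since $M(t)\ge a_0$ for $t<b_0/a_0$ and $t_0>-1$, we
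have $\alpha>\beta$. Finally, $\deg Q(f,g)$ is the mean multiplied by
$a_0k\deg f$. \done

\stm{Lemma on monodromy.} If $\Gamma$ is doubly transitive, then
$\beta D_*^2<(N-2)^2s$. If $\Gamma$ is primitive, then
$\beta D_*^2<\frac94N^3s$.
\pf Take a smooth projective model $Z$ of the normal closure on which $\Gamma$
acts, and such that the $N$ embeddings of $\C(x,y)$ give morphisms
$\pi_i:Z\to W$. Divide all intersection numbers on $Z$ by $\deg\pi_1$. There is
a $\Gamma$-invariant ample class. So by the Hodge index theorem
$\langle A,B\rangle=-A\cdot B$ is a Euclidean product on the real numerical
classes whose $\Gamma$-average is zero.

Let $H_i=\pi_i^*\ov E$, and let $\Lambda_i$ be the pullback by $\pi_i$ of a
general line. Denote the averages of these classes by $\widehat H$ and
$\widehat\Lambda$. The vectors $\eta_i=H_i-\widehat H$ have the same length
$|\eta|$, and their sum is zero.

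First we estimate $|\eta|$ from below. Let $Q$ be the resultant for the
restrictions of $f,g$ to $E$. In codimension one over the target plane, $Q$ is
the norm of a local equation of $E$. So the effective divisor $\sum H_i$ has
intersection at least $\deg Q(f,g)$ with $\Lambda_1$. For $\sum\Lambda_i$ and the
resultant of the line there is equality, since no component of this divisor is
mapped by $\pi_1$ onto the line at infinity. By Lemma on curves,
$$N\widehat H\cdot\Lambda_1\ge\alpha k_E(a+b),\qquad
N\widehat\Lambda\cdot\Lambda_1=\alpha(a+b)^2 .$$
Since $H_1\cdot\Lambda_1=0$ and $\Lambda_1^2=1$, we have
$\langle\eta_1,\Lambda_1-\widehat\Lambda\rangle=\widehat H\cdot\Lambda_1$ and
$|\Lambda_1-\widehat\Lambda|^2=\widehat\Lambda\cdot\Lambda_1-1$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{below}
N|\eta|^2\ge\alpha k_E^2>\beta D_*^2 .
\end{equation}

Next we estimate $|\eta|$ from above. The graph of $\iota$ lies in the image of
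$(\pi_i,\pi_j)$ for some $i\ne j$, say $(i,j)=(1,2)$. Let $W'$ be the
normalization of this image. Both projections $W'\to W$ have the same degree
$\gamma$, the valency of the $\Gamma$-orbit of $(1,2)$. The graph lifts to an
open subset of $W'$. So $W'$ contains a copy of $\ov E$ along which both
projections are local isomorphisms. Let $H'$ be $\gamma$ times its pullback to
$Z$. Then $H'^2=-\gamma s$.

For $i=1,2$ the divisor $H'/\gamma$ is a union of connected components of $H_i$,
with the same multiplicities. The stabilizer of $i$ permutes the connected
components of $H_i$ transitively, and $\pi_{i*}H'=\pi_{i*}H_i$. So the average of
$H'$ over this stabilizer is $H_i$. For $\chi=H'-\widehat H$ it follows that
$$\langle\chi,\eta_1\rangle=\langle\chi,\eta_2\rangle=|\eta|^2,\qquad
|\chi|^2=|\eta|^2+(\gamma-1)s .$$
Write $\langle\eta_1,\eta_2\rangle=\rho|\eta|^2$. The Cauchy--Schwarz inequality
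for $\chi$ and $\eta_1+\eta_2$ gives
\begin{equation}\label{above}
(1-\rho)|\eta|^2\le(1+\rho)(\gamma-1)s .
\end{equation}

If $\Gamma$ is doubly transitive, then $\gamma=N-1$ and $\rho=-1/(N-1)$. So
$N|\eta|^2\le(N-2)^2s$.

If $\Gamma$ is primitive, then the orbit of $\{1,2\}$ is a connected graph on $N$
points with valency at least $\gamma$. Its diameter $\Delta$ is at most
$3N/(\gamma+1)$, because the closed neighborhoods of every third point of a
shortest path are disjoint. Some $\eta_j$ satisfies
$\langle\eta_1,\eta_j\rangle\le0$, so the triangle inequality gives
$1\le\Delta^2(1-\rho)$. By (\ref{above}),
$$|\eta|^2\le2\Delta^2(\gamma-1)s\le18N^2s\,\frac{\gamma-1}{(\gamma+1)^2}
\le\frac94N^2s .$$
In both cases (\ref{below}) completes the proof. \done

\sect{An estimate of $N$ from below.}

Assume that $N\le7$. We start at the final discs, go up the first tree, and show
that the type (\ref{top}) cannot be reached.

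\sub{A disc with one major class.}

Suppose that a disc on a level has exactly one major class of branches, of type
$(\nu',\ka')$. Then $\nu'=\ep d$. The other $r$ indices have $\ka_i<\ka'$, and
their $d_i$ are negative with sum $-d$. Lemma on levels gives three facts.

(i) If $\ka'=1$, then the other $\ka_i$ vanish. The major index is not $0$,
because $\la\ka\ge2$. So $d_0\ka=-1$. Hence $\ka=1$ and $d=1+(r-1)\la$.

(ii) If the major index is $0$, or if $r=1$, then $d\ka=r\ka'-\sum\ka_i$, the sum
being over the other indices.

(iii) In the remaining case $r\ge2$, and we may take the major index to be $1$.
Then $\la=\mu\ka'-d$, and $1\le\la-\mu\ka_i\le d-1$ for $2\le i\le r$.

By (i) and (\ref{top}), once all major classes have merged into one, $\ka\ge2$
all the way up.

\sub{One class of final discs.}

Here $k\ge2$ and $N=\ep Ak\,B/\ell\le7$. So $\ep=1$ and $B=\ell$, which divides
$Ak-1$. By (\ref{final}) there are three possibilities:
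$$\begin{array}{c|c|c|c|c}
 & (a_0,b_0) & (\nu,\ka) & N & \beta\\ \hline
\mathrm I & (2,3) & (3,2) & 4 & 1\\
\mathrm{II} & (3,5) & (3,2) & 6 & 7\\
\mathrm{III} & (2,5) & (4,3) & 6 & 3
\end{array}$$
In II and III we have $\ell=5$, and $p_1$ is proportional to $z(z^5-w_1)$. So $g$
has two poles on the general fiber $f=0$, of orders $1$ and $5$. Thus $\Gamma$
contains a $5$-cycle and is doubly transitive.

\sub{Two classes of final discs.}

Since $N_\si\ge b_0\ge3$, there are at most two classes. If there are two, then
one contributes $3$, the other contributes $3$ or $4$, and $(a_0,b_0)=(2,3)$. By
(\ref{final}) the first has type $(2,1)$, and the second has type $(2,1)$ or
$(3,2)$.

Until the two paths merge, a type $(2,1)$ does not change, since (i) and $d\le2$
force $r=d=1$. So $\mu>\la$ on every level up to and including the level of
merging. On such a level all non-major indices have $\ka_i=0$. A class of type
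$(3,2)$ can only have index $0$ there, since $2\mu-\la\ge4$. It cannot be the
only major class at its disc, for then $\la\ka=2$, and $d=2r$ would divide $3$.
So both types are unchanged up to the disc of merging.

Suppose that the index $0$ is major at this disc. Then $d=(r-1)\la$ and
$d_0\ka=r\ka_0-1$. If $\ka_0=2$, then $\ep=1$, $d=5$, $r=2$, $d_0=3$, and so
$\ka=1$. If $\ka_0=1$, then $2d_0=d\ge2(r-1)=2d_0\ka$, and again $\ka=1$. Both are
impossible.

So the index $0$ is not major, both types are $(2,1)$, and $d_0\ka=-2$. Hence
$\ka=2$, $d_0=-1$, and $4/\ep=1+(r-2)\la$. This forces $\ep=1$ and $r=\la=3$. We
obtain one more possibility:
$$\mathrm{IV}:\quad N=6,\quad\beta=1,\quad
\mbox{type $(3,2)$ above a level with $\la=3$.}$$

Here too $\Gamma$ is doubly transitive. At the disc of merging $\Phi$ has degree
$4$ and a pole of order $3$. The field $\C(f,g)$ lies in
$\C(f^{1/(a_0D)},\theta)$. The residue field of the latter is $\C(\Phi)$, because
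$\ov f$ and $\ov\theta$ are algebraically independent. So the residue degree of
$\C(x,y)/\C(f,g)$ is a multiple of $4$ and is at most $6$. Hence the residue
extension is $\C(w)/\C(\Phi)$. A proper intermediate field would split it into
two extensions of degrees at most $3$. Then $\Phi$ would be a composition of two
quadratic functions and could not have a triple pole. So $\Gamma$ is primitive,
and every primitive group of degree $6$ is doubly transitive.

\sub{The type $(3,2)$.}

Consider the first level at which this type changes. In case (ii) we have
$2d\le d\ka\le2r\le2d$, so $r=d$, $\ka=2$, and the type does not change. Hence we
are in case (iii). Then $d=3$, and $\la=2\mu-3$ is at least $3$. So $\ka_i=1$ and
$-d_i=\mu-3\in\{1,2\}$ for $2\le i\le r$.

If $\mu=5$, then $\la=7$ and there is a minor class of type $(-2,1)$. If $\mu=4$,
then $\la=5$, and $r=3$ because $r$ is prime to $\mu$. There are then two minor
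classes of type $(-1,1)$. In both cases $\la\ge5$, and $C\ge2$ by (\ref{cost}).

For I this contradicts $C\le N-3$. For II and IV it gives $s\le5$, so
$\beta D_*^2<80$ by Lemma on monodromy. But $\beta D_*^2\ge7\cdot5^2$ in II and
$\beta D_*^2\ge15^2$ in IV.

\sub{The type $(4,3)$.}

In III we have $C\le3$ and $3D_*^2<16\cdot9$, so $D_*\le6$. Consider the first
level at which the type changes.

Suppose that we are in case (ii) with $r=d$. The other indices all have $d_i=-1$
and the same $\ka_i$, and $\ka=3-\ka_i$. Since the type changes and $\ka\ge2$, we
get $\ka_i=1$. Then (\ref{cost}) gives $C\ge r\ep=4$, a contradiction.

Suppose that we are in case (ii) with $r<d$. Since $2d\le3r$ and $d\mid4$, we get
$d=4$, $r=3$, and $\ka_1+\ka_2+\ka_3\le1$. But two of $d_1,d_2,d_3$ equal $-1$,
and $\mu\ka_i-\la=-1$ implies $\ka_i\ge1$. This is again a contradiction.

In case (iii) $d$ is $2$ or $4$, and $\la=3\mu-d$ is prime to $\mu$ and lies
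between $2$ and $6$. So $d=4$, $\mu=3$, $\la=5$. Then $\ka_i=1$ and $d_i=-2$ for
$2\le i\le r$. Hence $r=2$, $d_0=-2$, and $2\ka=4-2\ka_0$ by (\ref{ident}). The new
type is therefore $(2,2)$. By (\ref{top}) one more level is needed, so
$D_*\ge10$, a contradiction.

Thus $N\ge8$, and Theorem on geometric degree is proved.

\sect{An estimate of $\deg g$ from above.}

We need one more fact about the polygon. A similar quadratic inequality for
corners was found in [GGV2].

\stm{Lemma on the left side.} $a\le D_*\nu_*^2$.
\pf The edges of $\Pi$ which lead from $(a,b)$ leftwards to the $y$ axis give
vertices of the second tree with $L=1$ and $u<0$. By (\ref{power}) their
endpoints have the form $D_*(i,i+j)$ with integers $i\ge0$, $j\ge1$. We prove
$i\le j^2$ by induction, starting from the $y$ axis.

Let $(i,j)$ and $(i',j')$ belong to the ends of one edge, with $i>i'$. From
$h=D_*(j+iu)=D_*(j'+i'u)$ we get
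$$|u|=\frac{j-j'}{i-i'},\qquad
\vartheta:=\frac1{D_*|\tau|}=\frac{ij'-i'j}{j-j'} .$$
If $q$ has no poles, then by (\ref{ode}) it is linear and $p$ has one root. This
root is not zero, so $i'=0$, $\ell=1$, $|u|\ge1$, and $i\le j$.

Otherwise, by (\ref{local}), $|\tau|k_1\ge1$ for the multiplicity $k_1$ of some
root of $p$. For the zero root $k_1/D_*=i'$. For a non-zero root
$k_1/D_*\le(i-i')/\ell\le j-j'$. So $\vartheta\le i'$ or $\vartheta\le j-j'$. Now
use $ij'=i'j+\vartheta(j-j')$ and $i'\le j'^2$. In the first case
$i\le j'(2j-j')\le j^2$. In the second case $i\le jj'+(j-j')^2\le j^2$. \done

By Lemma on levels, $\nu_*$ is at most the sum of $\nu$ over the classes of final
discs. By (\ref{final}) this sum is less than $N(1/a_0+1/b_0)\le5N/6$. Since
$N\ge8$,
$$\frac{a+b}{D_*}\le2\nu_*^2+\nu_*<\frac32N^2 .$$
Also $b_0\le N$, $b_0\le3\beta$, and $s<2N$. If $\Gamma$ is primitive, Lemma on
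monodromy gives $(b_0D_*)^2\le3N\beta D_*^2<\frac{27}2N^5$. Therefore
$$\deg g=b_0(a+b)<6N^{9/2},$$
and Theorem on primitive pairs is proved.

\stm{Remark.} Primitivity cannot be dropped unless the conjecture itself is true.
If $f,g$ is a counterexample in standard form, then so is
$f(f,g+f^j),\ g(f,g+f^j)$ for every $j>b_0/a_0$. All these pairs have geometric
degree $N^2$, and their degrees are unbounded.

\stm{Remark.} Both bounds in Theorem on geometric degree are attained by
numerical data from Moh's list [M]. The data with degrees $(50,75)$ allow $N=8$
(see [X]). The data with degrees $(66,99)$ have $(a,b)=(9,24)$ and $N=16$ (see
also [B]), which is exactly our upper bound; the estimate of [ML2] gives $N\le18$
there. So an improvement of either bound has to rule out such data by a further
argument. We do not exclude $N=8$.

\bigskip
\begin{center}
{\bf References Cited}
\end{center}
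\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[A] S. S. Abhyankar, Some remarks on the Jacobian question, Proc. Indian Acad.
Sci. Math. Sci. 104 (1994), 515--542.

[B] A. Borisov, Frameworks for two-dimensional Keller maps, arXiv:1901.04073.

[CN] P. Cassou-Nogu\`es, Newton trees at infinity of algebraic curves, Affine
algebraic geometry, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 1--19.

[D] A. Domrina, Four-sheeted polynomial mappings of $\C^2$. II. The general case,
Izv. Math. 64 (2000), 1--33.

[DO] A. Domrina, S. Orevkov, Four-sheeted polynomial mappings of $\C^2$. I. The
case of an irreducible ramification curve, Math. Notes 64 (1998), 732--744.

[G] S. Gao, Counterexamples to the Jacobian conjecture in dimensions greater than
two, arXiv:2608.00222.

[GGHV] J. A. Guccione, J. J. Guccione, R. Horruitiner, C. Valqui, The Jacobian
Conjecture: Approximate roots and intersection numbers, arXiv:1708.09367.

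[GGV1] J. A. Guccione, J. J. Guccione, C. Valqui, On the shape of possible
counterexamples to the Jacobian conjecture, J. Algebra 471 (2017), 13--74.

[GGV2] J. A. Guccione, J. J. Guccione, C. Valqui, The two-dimensional Jacobian
conjecture and the lower side of the Newton polygon, arXiv:1605.09430.

[GH] P. Griffiths, J. Harris, Principles of Algebraic Geometry, Wiley, 1978.

[H] R. Heitmann, On the Jacobian conjecture, J. Pure Appl. Algebra 64 (1990),
35--72.

[K] O. H. Keller, Ganze Cremona-Transformationen, Monatsh. Math. Phys. 47 (1939),
299--306.

[Ku] Vik. S. Kulikov, On Chisini's conjecture, Izv. Math. 63 (1999), 1139--1170.

[M] T. T. Moh, On the Jacobian conjecture and the configurations of roots,
J. reine angew. Math. 340 (1983), 140--212.

[ML1] L. Makar-Limanov, On the Newton polygon of a Jacobian mate, Automorphisms
in birational and affine geometry, Springer Proc. Math. Stat. 79, 2014, 469--476.

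[ML2] L. Makar-Limanov, On the Newton polytope of a Jacobian pair, Izv. Math. 85
(2021), 457--467; arXiv:2106.06869.

[No] M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm.
Sup. (4) 16 (1983), 305--344.

[Or] S. Orevkov, On three-sheeted polynomial mappings of $\C^2$, Izv. Akad. Nauk
SSSR Ser. Mat. 50 (1986), 1231--1240.

[S] I. Sigray, Jacobian trees and their applications, Ph.D. thesis, E\"otv\"os
Lor\'and University, Budapest, 2008.

[SU] I. Shestakov, U. Umirbaev, Poisson brackets and two-generated subalgebras of
rings of polynomials, J. Amer. Math. Soc. 17 (2004), 181--196.

[X] Y. Xu, Intersection numbers and split of minor roots, arXiv:1604.07683.

[Zh] Y. Zhang, The Jacobian conjecture and the degree of field extension, Ph.D.
thesis, Purdue University, 1991.

[Zo] H. \.{Z}o\l\c{a}dek, An application of Newton--Puiseux charts to the
Jacobian problem, Topology 47 (2008), 431--469.

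\endgroup
\end{document}
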